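\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathsf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\mathbf p}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\hR}{h^{\mathrm{Rok}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rokhlin entropy, Markov chains, and the reconstruction threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Rokhlin entropy of finite-state Markov chains over free groups throughout the nonreconstruction regime, apart from the Kesten--Stigum boundary. Precisely, if the chain has trivial tail and square-summable correlations, then its Rokhlin entropy equals Bowen's $f$-invariant. No reversibility, positivity, or uniqueness of the Gibbs measure is assumed. For these actions, Rokhlin entropy also agrees with sofic entropy for every sofic approximation. The proof shows that nearby chains can be encoded into one another without loss of entropy. We apply this to a perturbation which deletes a sparse set of vertices and leaves behind exact copies of the original chain.
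\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the comparison of the different notions of entropy for actions of nonamenable groups. In \cite{Hayes}, Hayes compared topological and measure entropy for algebraic actions by replacing estimates for individual examples with an extremal principle on a closed space of weak$^*$ limits. We pursue the same aim for the comparison with \emph{Rokhlin entropy}. For an ergodic action $X$, this is the infimum $\hR(X)$ of the Shannon entropies of its generating partitions. It bounds from above both the sofic entropy $h_\Sigma(X)$ and, for free groups, the $f$-invariant $f(X)$ \cite{BowenSofic,Bowenf}. Deciding when these bounds are sharp is a basic problem of the subject (see \cite{Seward}). The difficulty is that one must construct efficient generators without F{\o}lner sets.

Throughout, $G$ is the free group on a set $S$ of size $r\ge2$, identified with the tree whose edges are $\{g,gs\}$. A \emph{Markov chain} over $G$ is an invariant random labeling $(X_g)_{g\in G}$ by a finite alphabet such that, given $X_g$, the branches at $g$ are independent. For a mixing Markov chain over $\mathbb Z$, the following facts are classical:
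\begin{itemize}
\item its tail $\sigma$-algebra is trivial,
\item its entropy is $H(X_0,X_1)-H(X_0)$,
\item this number is the infimum of the entropies of its generating partitions.
\end{itemize}
On a tree, triviality of the tail $\bigcap_n\sigma(X_g:|g|>n)$ is a genuine restriction, called \emph{nonreconstruction}. The analogue of the second item is Bowen's formula \cite{BowenMarkov}
\[f(X)=(1-2r)H(X_1)+\sum_{s\in S}H(X_1,X_s).\]
Our concern is the third item.

Seward \cite[Theorem 1.4]{Seward} bounded Rokhlin entropy by the entropy of one coordinate given a random past. Alpeev \cite{Alpeev} showed that this bound is sharp for Gibbs measures satisfying Dobrushin's condition. Austin--Podder \cite{AP} and Brice\~no \cite{Briceno} obtained related formulas under strong spatial mixing. These hypotheses force uniqueness of the Gibbs measure, which is much stronger than nonreconstruction. Under nonreconstruction, and without hard constraints, Shriver showed that $h_\Sigma=f$ for a typical sofic approximation (see \cite{ShriverTypical}). That result counts microstates and does not produce generators. Other recent results in this regime include the sharp factor-of-i.i.d.\ threshold for the Ising model \cite{Ising} and the sampling of independent sets on random regular graphs \cite{Hardcore}. Being a factor of a Bernoulli shift gives no upper bound on entropy here, since entropy can increase under factor maps.

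We say that $X$ has \emph{square-summable correlations} if $\sum_{g}\operatorname{Cov}(\phi(X_1),\psi(X_g))^2<\infty$ for all real functions $\phi,\psi$ on the alphabet. Here is our main result.

\begin{thm}\label{T:main}
Let $X$ be a Markov chain over $G$ with trivial tail and square-summable correlations. Then
\[\hR(X)=f(X).\]
\end{thm}

The transition matrices may depend on the generator, may be nonreversible, and may have zero entries. The second hypothesis is mild. Suppose that all generators have the same reversible transition matrix, and let $\vartheta$ be its second largest eigenvalue in absolute value. Tail triviality already forces $(2r-1)\vartheta^2\le1$ by the Kesten--Stigum bound \cite{KS}, and square-summability only excludes equality.

\begin{cor}\label{C:main}
Let $X$ be as in Theorem \ref{T:main}. Then:
\begin{enumerate}[(i)]
\item $\hR(X)=h_\Sigma(X)$ for every sofic approximation $\Sigma$ of $G$,
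\item $\hR(X\times Y\mid Y)=\hR(X)$ for every probability measure-preserving action $Y$ of $G$,
\item the restriction of $X$ to a subgroup of finite index $n$ has Rokhlin entropy $n\,\hR(X)$.
\end{enumerate}
\end{cor}

Thus three problems discussed in \cite{Seward}, namely equality with sofic entropy, invariance under independent conditioning, and the subgroup formula, have affirmative answers for these actions. We do not prove that the infimum defining $\hR(X)$ is attained, so we do not obtain an isomorphism with a Bernoulli shift. We also do not treat the case $(2r-1)\vartheta^2=1$.

Let us describe the method. We introduce a weak$^*$ closed preorder on processes, which expresses that one process can be encoded into another using shared randomness. A small Bernoulli shift is carried along to store entropy. The main reduction says that a chain as above can be encoded into any nearby chain, with the stored entropy changing by exactly the difference of the $f$-invariants. To prove it, we minimize a free energy over all processes that can be reached. The minimizer is a Gibbs measure. There may be many Gibbs measures near the desired one, but we show that none of the others can be reached.

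One could now deform the chain to an i.i.d.\ process by adding noise. This raises the $f$-invariant, so it consumes a large amount of stored entropy and does not prove Theorem \ref{T:main}. Instead we delete a sparse random set of vertices, and at each deleted vertex we join the two edges belonging to each generator. What remains is a forest of copies of the Cayley tree, carrying exact copies of $X$. Deleting a proportion $\delta$ of the vertices releases entropy $\delta f(X)$, and the problem that remains is the one we started with. Iteration proves the theorem.

Removing a vertex and rematching its neighbors is familiar from the cavity method on finite regular graphs (see \cite{DMSS}). The bookkeeping of stored entropy is a form of bits-back coding \cite{HvC}. The principle that minimizers of free energy over a free group are Gibbs appears in \cite{ShriverGlauber}.

The paper is organized as follows. Section \ref{S:reduction} states the main reduction and deduces Theorem \ref{T:main} and Corollary \ref{C:main} from it. Section \ref{S:proof} proves the main reduction, and Section \ref{S:examples} contains examples. Appendix \ref{A} proves the preliminary facts about encodings and weak$^*$ limits.

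\section{Reduction of the main theorem: encoding between nearby chains}\label{S:reduction}

\subsection{Background and statement of the main reduction}

Put $T=S\cup S^{-1}$, and let $B_n$ be the ball of radius $n$ about $1$. A \emph{process} is a random labeling of $G$ by a finite alphabet whose law is invariant under left translation. Labelings of edges count as processes, by attaching $\{g,gs\}$ to $g$ for $s\in S$. A \emph{block factor} is an equivariant function whose value at $g$ depends only on the labels within a fixed distance of $g$. The \emph{density} of an invariant random subset of $G$ is the probability that it contains $1$. We write $\KL$ for relative entropy.

Recall that $F(X)=(1-2r)H(X_1)+\sum_{s\in S}H(X_1,X_s)$ and $f(X)=\inf_nF(X^{[n]})$, where $X^{[n]}_g=(X_{gh})_{h\in B_n}$. We use the following facts.
\begin{enumerate}[(F1)]
\item $f$ is an isomorphism invariant, is weak$^*$ upper semicontinuous, and is at most the entropy of any generating partition. Also $f(X)=F(X)$ if and only if $X$ is a Markov chain \cite{Bowenf,BowenMarkov}.
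\item $f(X,Y)\le f(X)+H(Y_1)$, with equality if $Y$ is i.i.d.\ and independent of $X$.
\item Let $y$ be an edge labeling such that each $y_e$ is a function of the $X$-label at either endpoint of $e$. Then $F(X)\le H(X_1)-\sum_{s\in S}H(y_{\{1,s\}})$. Equality holds exactly when $X_1$ and $X_s$ are conditionally independent given $y_{\{1,s\}}$ for each $s$.
\end{enumerate}
The inequality in (F2) follows from $f(X,Y)\le F(X^{[n]},Y)\le F(X^{[n]})+H(Y_1)$. The equality follows from additivity of $F$ on independent products. Fact (F3) follows from $F(X)=H(X_1)-\sum_sI(X_1;X_s)$.

It is convenient to put the states on edges. Fix a finite set $A$ and a fully supported probability measure $\pi$ on $A$. For an edge labeling $x$, write $x(g,t)$ for the label of $\{g,gt\}$ and put $x(g)=(x(g,t))_{t\in T}$. A \emph{star law} is a probability measure on $A^T$ all of whose one-dimensional marginals are $\pi$.

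A family $(\lambda_g)_{g\in G}$ of star laws defines a measure $\mu$ on edge labelings. Its marginal on the edges touching a finite subtree $\Lambda$ is
\[\mu_\Lambda(x)=\prod_{g\in\Lambda}\lambda_g(x(g))\prod_{e\subseteq\Lambda}\pi(x_e)^{-1}.\]
Equivalently, one samples the stars successively, moving away from a root and conditioning each star on its one known edge. If $\lambda_g=\lambda$ for all $g$, we call the resulting process $X_\lambda$.

Regard $(g,t)$ as the edge $\{g,gt\}$ directed into $g$. The set $D_k(g,t)$ of edges \emph{at depth $k$ behind it} consists of the edges $\{gt_0\cdots t_{k-1},gt_0\cdots t_k\}$, where $t_0\cdots t_k$ is a reduced word with $t_0=t$. For $u\ne t^{-1}$, define an operator on $L^2_0(\pi)$ by
\[(K_{t,u}\psi)(a)=\E_{y\sim\lambda}[\psi(y_u)\mid y_{t^{-1}}=a].\]

\begin{defn}
A star law $\lambda$ is \emph{subcritical} if the following two conditions hold.
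\begin{itemize}
\item[(N)] Under $X_\lambda$, for each $t$, the conditional law of $x(1,t)$ given $x|_{D_k(1,t)}$ tends to $\pi$ in probability as $k\to\infty$.
\item[(K)] The numbers $a_k=\sum\|K_{t_0,t_1}\cdots K_{t_{k-1},t_k}\|_{HS}^2$, summed over reduced words $t_0\cdots t_k$, tend to $0$.
\end{itemize}
\end{defn}

We have $a_k=\sum_t\operatorname{Tr}(\mathcal L^kI)_t$ for the linear map $(\mathcal LQ)_t=\sum_{u\ne t^{-1}}K_{t,u}Q_uK_{t,u}^*$. So $(a_k)$ satisfies a linear recurrence, and (K) implies that it decays exponentially.

Given a chain as in Theorem \ref{T:main}, discard the states of probability zero and label $\{g,gs\}$ by $X_g$ for $s\in S$. The result is an isomorphic process of the form $X_{\lambda_*}$. Tail triviality gives (N), and square-summability gives (K). We fix this subcritical law $\lambda_*$ for the rest of the paper.

Let $\cC$ be the class of weak$^*$ limits of block factors of processes $(X_{\lambda_*},U)$, where $U$ is i.i.d.\ and independent of $X_{\lambda_*}$. This class is closed under weak$^*$ limits, finite-valued factors, and adjoining an independent i.i.d.\ process. We need only two further properties of it.

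\begin{prop}\label{P:class}
\begin{enumerate}[(i)]
\item Let $\psi$ be a square-integrable, mean zero function of a process in $\cC$. Then for all scalars $c_g$,
\[\Big\|\sum_{|g|=k}c_g\,g\psi\Big\|_2\le(k+1)\Big(\sum|c_g|^2\Big)^{1/2}\|\psi\|_2.\]
\item Let a random set of edges belong to $\cC$, and suppose that the set of vertices it touches has density $q>0$. Then the mean degree of those vertices is at most $2+O(1/\log(1/q))$ as $q\to0$, uniformly over $\cC$.
\end{enumerate}
\end{prop}

We now define the preorder.

\begin{defn}
Let $(W,X)$ and $(W,Y)$ be processes whose first coordinates have the same law. We write $X\preceq_WY$ if the following holds for every $\eps>0$ and every weak$^*$ neighborhood $\mathcal O$ of the law of $(W,Y)$. There are an i.i.d.\ process $U$ independent of $(W,X)$, and block factors $Y',E$ of $(W,X,U)$, such that
\begin{itemize}
\item the law of $(W,Y')$ lies in $\mathcal O$,
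\item $H(E_1)<\eps$,
\item $X$ is almost surely equal to a block factor of $(W,Y',E,U)$.
\end{itemize}
We omit $W$ when it is trivial.
\end{defn}

The symbol $\B(c)$ denotes an i.i.d.\ process with base entropy $c\ge0$, independent of all processes displayed with it.

\begin{prop}\label{P:order}
\begin{enumerate}[(i)]
\item The relation $\preceq_W$ is transitive. For fixed $(W,X)$, the set of laws of $(W,Y)$ with $X\preceq_WY$ is closed.
\item If $X\preceq_WY$ and $(W',Z)$ is an independent process, then $(X,Z)\preceq_{(W,W')}(Y,Z)$.
\item If $X\preceq_{(W,V)}Y$, then $(V,X)\preceq_W(V,Y)$. If also $V$ is i.i.d.\ and independent of $(W,X)$, then $X\preceq_WY$.
\item If $X\preceq_WY$, then $f(W,X)\le f(W,Y)$. If also $(W,X)\in\cC$, then $(W,Y)\in\cC$.
\item Let $(W,X)\in\cC$. Suppose that, given $W$, the variables $Y_g$ are independent, with laws given by a block factor of $W$. If $H(X_1\mid W)\le H(Y_1\mid W)$, then $X\preceq_WY$.
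\end{enumerate}
\end{prop}

In (v) the conditioning is on the whole process $W$. By (ii) and (v), the choice of base for $\B(c)$ is immaterial, and $\B(c+c')$ may be exchanged for $(\B(c),\B(c'))$. Both propositions are proved in Appendix \ref{A}.

Finally, we describe the perturbations that we allow. Given an integer $L\ge2$, let $\omega$ be an i.i.d.\ $\{0,1\}$-valued process with $\Pr(\omega_g=1)=1/L$. Call $g$ \emph{marked} if it is the only vertex of $gB_L$ where $\omega$ equals $1$. Distinct marked vertices are at distance greater than $L$, and the marked set has density $\delta\in(0,1/L]$.

A \emph{model} is a pair $\p=(\lambda,\kappa)$ of star laws. We call $\lambda$ its \emph{bulk law}, and we say that $\p$ is \emph{positive} if both laws have full support. Given $\omega$, let $X_\p$ be the labeling defined by $\lambda$ at unmarked vertices and $\kappa$ at marked vertices. Set
\[f(\p)=(1-\delta)H(\lambda)+\delta H(\kappa)-rH(\pi).\]
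Then
\begin{equation}\label{E:f}
f(\omega,X_\p)=H(\omega_1)+f(\p).
\end{equation}
Indeed, the generator $g\mapsto(\omega|_{gB_L},x(g))$ has joint entropy
\[|\Lambda B_L|H(\omega_1)+|\Lambda|\big(f(\p)+rH(\pi)\big)-(|\Lambda|-1)H(\pi)\]
on a finite subtree $\Lambda$, and $(1-2r)|B_n|+\sum_{s\in S}|B_n\cup sB_n|=1$ for all $n$. In particular, $f(X_\lambda)=H(\lambda)-rH(\pi)$.

\begin{thm}[Main reduction]\label{T:reduction}
Let $\lambda$ be subcritical and $c>0$. There is an $\eps>0$ with the following property. Let $L\ge1/\eps$, let $\p_0,\p_1$ be models whose bulk laws are within $\eps$ of $\lambda$, and suppose that $(\omega,X_{\p_0})\in\cC$. Then $|f(\p_0)-f(\p_1)|<c$ and
\[(X_{\p_0},\B(c))\preceq_\omega\big(X_{\p_1},\B(c+f(\p_0)-f(\p_1))\big).\]
\end{thm}

There is no restriction on the star laws at the marked vertices.

\subsection{Deduction of the main theorem and its applications}

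In this subsection we write $X=X_{\lambda_*}$ and $f=f(X)$. We may assume that $|A|\ge2$. The action is mixing, because correlations tend to zero. It is therefore essentially free: the fixed set of $g\ne1$ is invariant under the ergodic transformation $g$, and it cannot be conull.

\begin{prop}\label{P:up}
We have $\B(c+f)\preceq(X,\B(c))$ for all sufficiently large $c$. Moreover, $f\ge0$.
\end{prop}

\begin{proof}
For $\eta\in[0,1]$ put $\lambda^\eta=(1-\eta)\lambda_*+\eta\pi^{\otimes T}$. We first check that this law is subcritical. Its operators are $(1-\eta)K_{t,u}$, so (K) holds. For (N), realize $X_{\lambda^\eta}$ by using $\pi^{\otimes T}$ on an i.i.d.\ set of vertices of density $\eta$. Given that set, only the edges of $D_k(1,t)$ joined to $(1,t)$ outside it carry information about $x(1,t)$. Their joint law with $x(1,t)$ is the same as in $X$, so (N) holds.

Apply Theorem \ref{T:reduction} at each $\lambda^\eta$ with $c=1$, using models whose two star laws coincide. Then $\omega$ may be dropped by Proposition \ref{P:order}(iii). By compactness, there are $1=\eta_0>\dots>\eta_n=0$ such that each consecutive pair lies in one of the resulting neighborhoods. Write $X^j=X_{\lambda^{\eta_j}}$. The process $X^0$ is i.i.d., so it lies in $\cC$. Inductively $X^j\in\cC$, and
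\[(X^j,\B(c))\preceq\big(X^{j+1},\B(c+f(X^j)-f(X^{j+1}))\big)\qquad\text{for all }c\ge1.\]
Transitivity gives the first assertion.

In particular, $X$ is a weak$^*$ limit of block factors $Y$ of i.i.d.\ processes $U$. For these, $H(U_1)=f(Y,U)\le f(Y)+H(U_1)$. Hence $f\ge0$ by upper semicontinuity.
\end{proof}

The next proposition is where we delete vertices.

\begin{prop}\label{P:down}
We have $X\preceq\B(f)$.
\end{prop}

\begin{proof}
Fix $c>0$. Let $\kappa$ be the star law under which $y_s=y_{s^{-1}}$ for $s\in S$, and these $r$ labels are independent. Then $H(\kappa)=rH(\pi)$, so the model $\p=(\lambda_*,\kappa)$ has $f(\p)=(1-\delta)f$. For a suitable $L$, which we fix, Theorem \ref{T:reduction} gives
\begin{equation}\label{E:delete}
(X,\B(c))\preceq_\omega(X_\p,\B(c+\delta f)).
\end{equation}

For unmarked $g$ and $t\in T$, put $g*t=gt$ if $gt$ is unmarked, and $g*t=gt^2$ otherwise. This defines a right action of $G$ on the unmarked vertices. It is free, because a reduced word traces a nonbacktracking path. Thus each orbit is a copy of the Cayley tree. Give its edge $\{g,g*t\}$ the label $X_\p(g,t)$, which is consistent by the definition of $\kappa$.

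Given $\omega$, the labelings of the orbits are independent copies of $X$. To see this, sample $X_\p$ outward from an unmarked root. At a marked vertex the known label is copied to the opposite edge, and each of the other $r-1$ pairs of edges receives a fresh $\pi$-distributed label. So every orbit other than that of the root is first met at one freshly labeled edge. From there it is generated by the rule defining $X$.

Suppose now that $(X,\B(c))\preceq\B(b)$. Write $\B^\circ(c)$ for $\B(c)$ with its labels erased at marked vertices. Running the encoding separately on each orbit gives
\[(X_\p,\B^\circ(c))\preceq_\omega\B^\circ(b).\]
Here the maps remain block maps, since orbit edges have length at most $2$. The outputs on distinct orbits are independent given $\omega$, so the output law converges as required. At marked vertices we give $E$ its most likely symbol, which does not increase its entropy.

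Combining this with \eqref{E:delete}, and using Proposition \ref{P:order}(v) twice, we obtain
\begin{align*}
(X,\B(c))&\preceq_\omega\big(X_\p,\B^\circ(c),\B(\delta(c+f))\big)\\
&\preceq_\omega\big(\B^\circ(b),\B(\delta(c+f))\big)\preceq_\omega\B\big((1-\delta)b+\delta(c+f)\big).
\end{align*}
We may drop $\omega$. So the set $\{b:(X,\B(c))\preceq\B(b)\}$ is preserved by the contraction $b\mapsto(1-\delta)b+\delta(c+f)$. This set is closed, and it is nonempty by Proposition \ref{P:order}(v). It therefore contains the fixed point $c+f$. Thus $X\preceq(X,\B(c))\preceq\B(c+f)$, and we let $c\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $f\le\hR(X)$ by (F1). By Proposition \ref{P:down}, for each $\eps>0$ there are an independent i.i.d.\ process $U$ and a partition $(Y'_1,E_1)$, of entropy less than $f+\eps$, which generates $X\times U$ relative to $U$. Seward proved that $\hR(X\times U\mid U)=\hR(X)$ whenever $X$ is free and $U$ is a Bernoulli shift \cite[Corollary 1.3]{Seward}. Hence $\hR(X)\le f+\eps$.
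\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(i): We use the standard facts that $h_\Sigma$ is an isomorphism invariant, is upper semicontinuous over a fixed finite alphabet, and satisfies $h_\Sigma(\B(c))=c$ and $h_\Sigma(Y,Z)\le h_\Sigma(Y)+H(Z_1)$ (see \cite{BowenSofic}). For an encoding as in Proposition \ref{P:up},
\[c+f+H(U_1)=h_\Sigma(Y',E,U)\le h_\Sigma(Y')+\eps+H(U_1).\]
Passing to the limit gives $c+f\le h_\Sigma(X,\B(c))\le h_\Sigma(X)+c$. Thus $f\le h_\Sigma(X)\le\hR(X)=f$.

(ii), (iii): For free groups, \cite[Corollary 1.8]{Seward} gives both conclusions as soon as $h_\Sigma(X)=\hR(X)<\infty$ for some $\Sigma$ admitting microstates for every finite quotient of $G$. A cofinal chain of finite-index normal subgroups provides such a $\Sigma$.
\end{proof}

\section{Proof of the main reduction}\label{S:proof}

Let $\p$ be a positive model, and let $\lambda_g$ be the star law it assigns to $g$. Let $(\omega,x)$ be a process with law $\nu$, and write $\nu_e$ for the law of $x_e$ and $\nu_t$ for the law of $x(1,t)$. We say that $\nu$ is \emph{self-consistent for $\p$} if each $\nu_t$ has full support and the following Gibbs condition holds. For every finite set $\Delta$ of edges, the conditional law of $x|_\Delta$ given $\omega$ and all other labels is proportional to
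\begin{equation}\label{E:gibbs}
\prod_{g\text{ touching }\Delta}\lambda_g(x(g))\prod_{e\in\Delta}\nu_e(x_e)^{-1}.
\end{equation}
Note that the edge weights are the marginals of $\nu$ itself.

\begin{prop}\label{P:isolation}
Let $\lambda$ be subcritical. There are $\eps>0$ and a weak$^*$ neighborhood $\mathcal O$ of the law of $X_\lambda$ with the following property. Let $L\ge1/\eps$, and let $\p$ be a positive model with bulk law within $\eps$ of $\lambda$. If $(\omega,x)\in\cC$ is self-consistent for $\p$ and the law of $x$ lies in $\mathcal O$, then $(\omega,x)$ has the law of $(\omega,X_\p)$.
\end{prop}

We first show that this implies Theorem \ref{T:reduction}.

\subsection{An extremal argument}

For models $\p=(\lambda_1,\kappa_1)$ and $\p'=(\lambda_2,\kappa_2)$, put
\[d(\p,\p')=(1-\delta)\KL(\lambda_1\|\lambda_2)+\delta\KL(\kappa_1\|\kappa_2).\]

\begin{lem}\label{L:step}
Let $\lambda$ be subcritical and $c>0$. The following holds for all sufficiently small $\eps>0$. Let $L\ge1/\eps$, and let $\p,\p'$ have bulk laws within $\eps$ of $\lambda$. Suppose that $\p'$ is positive, that $(\omega,X_\p)\in\cC$, and that $d=d(\p,\p')<\eps$. Then for all $c_0\ge c$,
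\[(X_\p,\B(c_0))\preceq_\omega\big(X_{\p'},\B(c_0+f(\p)-f(\p')+d)\big).\]
\end{lem}

\begin{proof}
Let $\lambda'_g$ be the star law that $\p'$ assigns to $g$. For a process $(\omega,x)$ with law $\nu$, define
\[\cE(\nu)=\E[-\log\lambda'_1(x(1))]-\sum_{s\in S}H(\nu_s).\]
This function is continuous. It equals $f(\p)+d$ at $X_\p$ and $f(\p')$ at $X_{\p'}$.

Consider the closed set of pairs $(\nu,a)$, with $a\ge0$, such that $(X_\p,\B(c_0))\preceq_\omega(x,\B(a))$. Choose a pair minimizing $a+\cE(\nu)$. Then $\nu\in\cC$, and
\begin{equation}\label{E:two}
a+\cE(\nu)\le c_0+f(\p)+d,\qquad c_0+f(\p)\le a+f(x).
\end{equation}
The first inequality holds by minimality. The second follows from Proposition \ref{P:order}(iv), \eqref{E:f} and (F2). By the first inequality, it suffices to show that $\nu$ is the law of $(\omega,X_{\p'})$. We verify the hypotheses of Proposition \ref{P:isolation}.

\emph{Claim 1: As $\eps\to0$, the law of $x$ tends to that of $X_\lambda$, uniformly in all the choices.}

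By \eqref{E:two} we have $\cE(\nu)\le f(x)+d$. Let $\bar x$ be a limit in law along a sequence with $\eps\to0$. Discard the nonnegative contribution of marked vertices to $\cE$. Semicontinuity and (F3), applied to the process $g\mapsto\bar x(g)$, then give
\[\E[-\log\lambda(\bar x(1))]-\sum_{s\in S}H(\bar x(1,s))\le f(\bar x)\le H(\bar x(1))-\sum_{s\in S}H(\bar x(1,s)).\]
Hence $\bar x(1)$ has law $\lambda$, and both inequalities are equalities. By (F1) and (F3), the stars of $\bar x$ form a Markov chain in which adjacent stars are conditionally independent given their common edge. So $\bar x$ has the law of $X_\lambda$, proving the claim.

For small $\eps$, it follows that each $\nu_t$ has full support. It also follows that $f(x)\le f(\p)+c/2$, so $a\ge c/2$ by \eqref{E:two}.

\emph{Claim 2: The law $\nu$ is self-consistent for $\p'$.}

Let $\gamma$ be the conditional distribution prescribed by \eqref{E:gibbs} on a finite set $\Delta$, and suppose that it differs from the true one. Take a ball $B_n$ containing $\Delta$ and everything on which $\gamma$ depends. Let $h$ be the conditional entropy of $x|_\Delta$ given $\omega$ and the other labels in $B_n$. By martingale convergence, for large $n$ we have
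\[\iota:=\E[-\log\gamma(x|_\Delta)]-h>0.\]

As a block factor of a new i.i.d.\ process $U$, choose a set of centers of small density $p>0$ with pairwise distances greater than $2n+2$. At each center $g$, independently resample the labels on $g\Delta$ according to $\gamma$. Call the result $x'$, and let $\nu'$ be the law of $(\omega,x')$.

Let $V$ consist of $\omega$, $U$ and the labels that were not resampled. Let $Z,Z'$ record the old and new labels at the centers and be blank elsewhere. Then $H(Z_1\mid V)\le ph$ and $H(Z'_1\mid V)=p\,\E H(\gamma)$. Put $a'=a+p(h-\E H(\gamma))$, which is positive for small $p$. Proposition \ref{P:order}(v) gives $(Z,\B(a))\preceq_V(Z',\B(a'))$. By part (iii) of that proposition,
\[(x,\B(a))\preceq_\omega(x',\B(a')).\]

On the other hand,
\[\cE(\nu')=\E\Big[-\log\lambda'_1(x'(1))+\sum_{s\in S}\log\nu_s(x'(1,s))\Big]+\sum_{s\in S}\KL(\nu'_s\|\nu_s).\]
The last sum is $O(p^2)$. By \eqref{E:gibbs} and invariance, the first term equals
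\[\cE(\nu)+p\big(\E H(\gamma)-\E[-\log\gamma(x|_\Delta)]\big).\]
So $a'+\cE(\nu')=a+\cE(\nu)-p\iota+O(p^2)$, contradicting minimality. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reduction}]
Choose $\eps$ as in Lemma \ref{L:step} for $c/2$. Take it so small that $|f(\p)-f(X_\lambda)|<c/4$ for every model under consideration. Pick a positive model $\p_*$ with bulk law within $\eps$ of $\lambda$. Divide each of the line segments from $\p_0$ to $\p_*$ and from $\p_*$ to $\p_1$ into $n$ equal steps, and omit the very last step.

Every remaining step ends at a positive model. If that model is $j$ steps from the endpoint $\p_0$ or $\p_1$ of its segment, then its entries are at least a constant times $j/n$. Bounding $\KL$ by the $\chi^2$-divergence shows that the step has $d=O(1/(jn))$. The sum of these errors is $O(n^{-1}\log n)$.

For large $n$ we may apply Lemma \ref{L:step} to the steps in turn, since each process reached lies in $\cC$ and the stored entropy stays above $c/2$. Now let $n\to\infty$ and use Proposition \ref{P:order}(i).
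\end{proof}

\subsection{Isolation of the Gibbs measure}

It remains to prove Proposition \ref{P:isolation}. We describe a Gibbs measure by its boundary law, as in \cite{Zachary}. Proposition \ref{P:class}(i) will show that a nontrivial boundary law must be dominated by its rare large values. Proposition \ref{P:class}(ii) will rule that out.

Suppose that the proposition fails. Then there is a sequence of counterexamples in which $L\to\infty$, the bulk law tends to $\lambda$, and $x\to X_\lambda$ in law. We suppress the index. The symbol $o(1)$ and the word ``eventually'' refer to this sequence. Constants $C$ do not depend on the index or on the parameter $\tau$ introduced below.

Let $\mu$ be the conditional law of $X_\p$ given $\omega$. Put $\theta_t=\nu_t/\pi-1$, and define $\theta_e$ likewise. Then $\theta_t=\theta_{t^{-1}}\in L^2_0(\pi)$ and $\theta=o(1)$. Let $b$ be the conditional law of $x$ given
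\[\bigcap_k\sigma(\omega,\ x_e:e\not\subseteq B_k).\]
There are positive random functions $\varphi(g,t)$ on $A$, of $\pi$-mean $1$, such that for every finite subtree $\Lambda$,
\begin{align}
b_\Lambda(x)&\propto\mu_\Lambda(x)\prod_{e\subseteq\Lambda}(1+\theta_e(x_e))^{-1}\prod_{g\in\Lambda,\ gt\notin\Lambda}\varphi(g,t)(x(g,t)),\label{E:belief}\\
\varphi(g,t)(a)&\propto(1+\theta_t(a))^{-1}\,\E_{y\sim\lambda_{gt}}\Big[\prod_{u\ne t^{-1}}\varphi(gt,u)(y_u)\Bigm|y_{t^{-1}}=a\Big].\label{E:BP}
\end{align}
Indeed, condition first on $\omega$ and the labels outside $B_k$. The formulas then hold inside $B_k$, for the functions obtained by iterating \eqref{E:BP} inward from the indicators of the boundary labels. Since $\p$ is positive, these functions lie in a compact set of positive functions. Backward martingale convergence and passage to a subsequence give \eqref{E:belief} and \eqref{E:BP}. Formula \eqref{E:belief} with $\Lambda=\{g\}$ determines $\varphi(g,\cdot)$ from $b$ and $\omega$. So $\varphi$ is a measurable equivariant function of $(\omega,x)$.

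For $e=\{g,gt\}$ these formulas give
\begin{equation}\label{E:edge}
b_e\propto\nu_t\,\varphi(g,t)\,\varphi(gt,t^{-1}),\qquad\text{while}\qquad\E b_e=\nu_t.
\end{equation}
Set
\[m=\varphi-1,\qquad M_g=\max_t\|m(g,t)\|_\infty,\qquad N(\tau)=\Pr(M_1>\tau).\]
Note that $M_g\le C$, because $\varphi(g,t)$ is positive with $\pi$-mean $1$.

\begin{lem}\label{L:small}
For every $\tau>0$ we have $N(\tau)=o(1)$.
\end{lem}

\begin{proof}
Fix $t$, a small $\eta>0$ and a large $k$. Let $y,y'$ range over labelings of $D_k(1,t)$ and $D_k(t,t^{-1})$ respectively. Let $\varphi^y,\varphi^{y'}$ be the functions on the edge $\{1,t\}$ obtained by iterating \eqref{E:BP} from their indicators. By multilinearity, there are probability vectors $w,w'$ with
\[\varphi(1,t)=\sum_yw(y)\varphi^y,\qquad b(y,y')\propto w(y)w'(y')\,\nu_t(\varphi^y\varphi^{y'}).\]

Call $y$ \emph{quiet} if it has positive probability under $X_\lambda$ and the conditional law of $x(1,t)$ given $y$ has $\pi$-density within $\eta$ of $1$. Use the same term for $y'$. If $B_{k+1}$ is unmarked, then eventually $\|\varphi^y-1\|_\infty\le2\eta$ for all quiet $y$, and likewise for $y'$.

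By (N), choose $k$ so that under $X_\lambda$ both labelings are quiet with probability greater than $1-\eta^2$. By Markov's inequality, outside an event of probability at most $\eta+o(1)$, the ball $B_{k+1}$ is unmarked and $b(\text{both are quiet})\ge1-\eta$. If $y'$ is quiet, then $\nu_t(\varphi^y\varphi^{y'})\in[1/2,2]$ for every $y$. Comparing the pairs with $y'$ quiet gives
\[\frac{w(\text{not quiet})}{w(\text{quiet})}\le\frac{4\eta}{1-\eta}.\]
Hence $\|m(1,t)\|_\infty\le C\eta$ outside the exceptional event. Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

We next linearize \eqref{E:BP}. Consider the Hilbert space of equivariant fields $\xi(g,t)\in L^2_0(\pi)$ depending measurably on $(\omega,x)$, with $\|\xi\|^2=\E\sum_t|\xi(1,t)|^2$. Let $\Pi$ be the expectation, which projects onto the finite-dimensional space $L^2_0(\pi)^T$ of constant fields. On that space put $(Jv)_t=v_{t^{-1}}$. Define
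\[(\cK\xi)(g,t)=\sum_{u\ne t^{-1}}K_{t,u}\xi(gt,u),\]
using the operators of $\lambda$. Define $\cK_\omega$ in the same way, but using the operators of the marked star law when $gt$ is marked.

\begin{lem}\label{L:linear}
Eventually, $\xi=\cK_\omega\xi-\theta+\zeta$ implies
\[\|\xi\|+|\theta|\le C\big(\|\zeta\|+|(1+J)\Pi\xi|\big).\]
\end{lem}

\begin{proof}
We first show that the linear map $(v,\sigma)\mapsto(v-\cK v+\sigma,\ v+Jv)$ is injective on pairs of constant fields with $J\sigma=\sigma$. Suppose that $(v,\sigma)$ is in its kernel, and put $\phi=\sum_tv_t(y_t)$ with $y\sim\lambda$. Then
\[\E[\phi\mid y_t]=v_t+(\cK v)_{t^{-1}}=\sigma_t.\]
So $\E\phi^2=\sum_t\langle v_t,\sigma_t\rangle=0$, because $Jv=-v$ and $J\sigma=\sigma$. Thus $\phi=0$ almost surely and $\sigma=0$. Under $X_\lambda$ we therefore have
\[v_t(x(g,t))=\sum_{u\ne t^{-1}}v_u(x(gt,u)).\]
Iterating, $v_t(x(1,t))$ is a function of $x|_{D_k(1,t)}$ for every $k$. By (N), $v=0$.

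Put $\mathcal D=\cK_\omega-\cK$. Then $\|\mathcal D\|\le C$ and $\|\Pi\mathcal D\|+\|\mathcal D\Pi\|\le C\sqrt\delta$, since $\mathcal D\xi$ vanishes except next to marks. Applying $\Pi$ to the equation and using injectivity, we get
\begin{equation}\label{E:mean}
|\Pi\xi|+|\theta|\le C\big(\|\zeta\|+|(1+J)\Pi\xi|\big)+o(1)\|\xi\|.
\end{equation}

By Proposition \ref{P:class}(i) and (K), there is a $\rho\in(0,1)$ with
\[\|\cK^k(1-\Pi)\|\le C(k+1)\sqrt{a_k}\le C\rho^k.\]
For fixed $R$, a path with $R$ vertices eventually contains at most one mark. Hence
\[\cK_\omega^R=\cK^R+\sum_{j=0}^{R-1}\cK^j\mathcal D\cK^{R-1-j}.\]
Since $\cK$ commutes with $\Pi$, it follows that $\|\cK_\omega^R-\cK^R\Pi\|\le C(R+1)\rho^R+o(1)$. Fix $R$ so that this is eventually at most $1/2$. Iterating the equation $R$ times gives
\[\|\xi\|\le\tfrac12\|\xi\|+C(|\Pi\xi|+|\theta|+\|\zeta\|).\]
Together with \eqref{E:mean}, this proves the lemma.
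\end{proof}

\begin{lem}\label{L:tail}
There are $\tau_0,\beta>0$ such that $q:=N(\tau_0)$ is eventually positive and, for each fixed $\tau\in(0,\tau_0)$, eventually
\[\tau^2N(\tau)\le C\tau^\beta q.\]
\end{lem}

\begin{proof}
Put $\xi(g,t)=m(g,t)1_{\{M_g\le\tau\}}$ and $\zeta=\xi-\cK_\omega\xi+\theta$. On the event $\{M_g\le\tau,\ M_{gt}\le\tau\}$, Taylor expansion of \eqref{E:BP} gives
\[|\zeta(g,t)|\le C(\tau+o(1))\big(|\xi(gt,\cdot)|+|\theta|\big),\]
uniformly in the marked star law. The complement of this event has probability at most $2N(\tau)$, and there $|\zeta(g,t)|\le C(\tau+|\theta|)$. Thus
\[\|\zeta\|\le C(\tau+o(1))(\|\xi\|+|\theta|)+C\tau\sqrt{N(\tau)}.\]

On the same event, \eqref{E:edge} shows that $b_e/\nu_t-1$ equals $\xi(g,t)+\xi(gt,t^{-1})$, up to an error of at most $C(\tau+|\theta|)(|\xi(g,t)|+|\xi(gt,t^{-1})|)$. Since $b_e/\nu_t-1$ is bounded and has mean zero,
\[|(1+J)\Pi\xi|\le C(\tau+o(1))\|\xi\|+CN(\tau).\]

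By Lemma \ref{L:small}, eventually $N(\tau)\le\tau\sqrt{N(\tau)}$. So if $\tau_0$ is a sufficiently small constant, Lemma \ref{L:linear} gives
\[\|\xi\|+|\theta|\le C\tau\sqrt{N(\tau)}.\]
This holds eventually, uniformly for $\tau$ in any compact subinterval of $(0,\tau_0]$. If $N(\tau_0)=0$, it gives $m=0$ and $\theta=0$. Then $b=\mu$ by \eqref{E:belief}, which is impossible for a counterexample. So $q>0$.

Let $\Phi(\tau)=\E\min(M_1,\tau)^2=\int_0^\tau2uN(u)\,du$. The last estimate yields
\[\Phi(\tau)\le C_1\tau^2N(\tau)=\tfrac12C_1\tau\Phi'(\tau)\]
for almost every $\tau$ in the subinterval. Put $\beta=2/C_1$ and integrate. We get
\[\tau^2N(\tau)\le\Phi(\tau)\le(\tau/\tau_0)^\beta\Phi(\tau_0)\le C\tau^\beta q.\qedhere\]
\end{proof}

The next two lemmas convert large values of $M$ into relative entropy.

\begin{lem}\label{L:witness}
There are constants $\ell\in\mathbb N$ and $\tau_1,\alpha>0$ such that eventually the set
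\[P=\{g:M_g>\tau_1\text{ and }\|b_{gB_\ell}-\mu_{gB_\ell}\|_{TV}\ge\alpha\}\]
has density at least $q/C$.
\end{lem}

\begin{proof}
By (N), there is an $\ell$ with the following property. For each $t$, some labeling $y$ of $D_\ell(t,t^{-1})$ occurs with positive probability under $X_\lambda$ together with every value $a$ of $x(1,t)$. If $B_\ell$ is unmarked, the probabilities $\mu(a,y)$ are eventually bounded below. By \eqref{E:belief}, as a function of $a$, the ratio $b(a,y)/\mu(a,y)$ is proportional to $(1+o(1))\varphi(1,t)(a)$. Therefore
\begin{equation}\label{E:witness}
M_g\le C\|b_{gB_\ell}-\mu_{gB_\ell}\|_{TV}+o(1)\qquad\text{whenever $gB_\ell$ is unmarked.}
\end{equation}

By \eqref{E:BP} and boundedness of $m$,
\[\|m(g,t)\|_\infty\le C\max_{u\ne t^{-1}}\|m(gt,u)\|_\infty+o(1).\]
So there is a constant $\tau_1>0$ such that every $g$ with $M_g>\tau_0$ begins a nonbacktracking path of length $2\ell+1$ on which $M>\tau_1$. The balls of radius $\ell$ about its two endpoints are disjoint, and eventually at most one of them contains a mark. By \eqref{E:witness}, one of the endpoints lies in $P$, for a suitable $\alpha$. Hence $P$ has density at least $q/|B_{2\ell+1}|$.
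\end{proof}

We call the labels on the edges touching $gB_\ell$ the \emph{window at $g$}.

\begin{lem}\label{L:mix}
For every $\eta>0$ there is a $k(\eta)$ such that eventually the following holds for every $\omega$. Any finite set of vertices with pairwise distances greater than $k(\eta)$ can be ordered so that, under $\mu$, the conditional law of each window given the earlier ones has density in $[1-\eta,1+\eta]$ with respect to its unconditional law.
\end{lem}

\begin{proof}
Take one of the vertices as the root, and order them by distance from it. Let $g$ be a later vertex, and let $h$ be its ancestor at distance $\lfloor k/2\rfloor$. No earlier vertex descends from $h$, since it would then be within distance $k$ of $g$. So the window at $g$ is separated from all earlier windows by a path of length $k/2-O(\ell)$.

Under $\mu$, the labels along this path form a Markov chain whose transitions preserve $\pi$. Eventually the path contains at most one mark, so it contains an unmarked stretch of length $k/4-O(\ell)$. By (K) and convergence of the bulk law, for large $k$ the transition kernel of that stretch eventually has $\pi$-density in $[1-\eta,1+\eta]$. The Markov property finishes the proof.
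\end{proof}

\begin{proof}[Proof of Proposition \ref{P:isolation}]
Fix a small $\tau<\min(\tau_0,\tau_1,1/2)$, and put $k=k(\tau)$. Let $\Gamma$ be the set of vertices within distance $\ell+1$ of $\{M>\tau\}$. Its density $q'$ is positive and $o(1)$. By Lemma \ref{L:tail},
\begin{equation}\label{E:q}
q'\le CN(\tau)\le C\tau^{\beta-2}q.
\end{equation}
Both endpoints of an edge leaving $\Gamma$ satisfy $M\le\tau$. Also $gB_\ell\subseteq\Gamma$ for every $g\in P$.

\emph{Step 1: Cutting $\Gamma$ into finite pieces.} Apply Proposition \ref{P:class}(ii) to the union of the bi-infinite geodesics in $\Gamma$. All its degrees are at least $2$, so its vertices of degree at least $3$ have density $o(q')$. After these are removed from $\Gamma$, every component has at most two ends. Next remove each vertex of $\Gamma$ independently with probability $q'$. Almost surely all remaining components are finite.

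Consider one such component, and suppose that $j$ of its vertices are adjacent to removed vertices. In the subtree that they span, call these $j$ vertices and the branch points \emph{special}. There are at most $2j$ special vertices. Remove them, together with all segments of length at most $k+2$ between consecutive special vertices. This removes $O(kj)$ vertices.

Let $Q$ be the set of all removed vertices. By the mass-transport principle, $Q$ has density $o(q')$. Every component $\Lambda$ of $\Gamma\setminus Q$ is finite and is joined to $Q$ by $j(\Lambda)\le2$ edges, which we call \emph{cut edges}. If there are two, their endpoints in $\Lambda$ are at distance greater than $k$.

\emph{Step 2: An upper bound on relative entropy.} Fix a component $\Lambda$, and let $h$ be the product of the factors $\varphi$ in \eqref{E:belief} that belong to cut edges. Then $h\le C^{j(\Lambda)}$. Also $\mu(h)=1$ if $j(\Lambda)\le1$, and $\mu(h)\ge1-\tau$ in any case, by Lemma \ref{L:mix}.

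Put $\tilde\mu=h\mu_\Lambda/\mu(h)$. Write $b_\Lambda\propto e^\psi\tilde\mu$, where $\psi$ is the sum of the logarithms of the remaining factors in \eqref{E:belief}. Jensen's inequality gives
\[\KL(b_\Lambda\|\mu_\Lambda)\le\KL(b_\Lambda\|\tilde\mu)+Cj(\Lambda)\le b(\psi)-\tilde\mu(\psi)+Cj(\Lambda).\]

The terms involving $\theta$ contribute $o(1)|\Lambda|$. Now let $e$ be a boundary edge that is not a cut edge. It leaves $\Gamma$, so $|\log\varphi|\le2\tau$ there, and eventually $\|b_e-\pi\|\le C\tau$ by \eqref{E:edge}. By Lemma \ref{L:mix} we also have $\|\tilde\mu_e-\pi\|\le C\tau$, unless $e$ is within distance $k$ of a cut edge. Therefore
\begin{equation}\label{E:upper}
\KL(b_\Lambda\|\mu_\Lambda)\le(C\tau^2+o(1))|\Lambda|+C_kj(\Lambda),
\end{equation}
where $C_k$ may depend on $k$.

\emph{Step 3: A lower bound on relative entropy.} Put $P_\Lambda=\{g\in P:gB_\ell\subseteq\Lambda\}$. Choose $n\ge|P_\Lambda|/|B_{k(\alpha/2)}|$ of its points with pairwise distances greater than $k(\alpha/2)$. In their windows choose events $A_i$ with $b(A_i)\ge\mu(A_i)+\alpha$. Lemma \ref{L:mix} and Hoeffding's lemma give
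\[\log\mu\Big(\exp\Big(2\alpha\sum_i1_{A_i}\Big)\Big)\le\sum_i\Big(2\alpha\big(\mu(A_i)+\tfrac\alpha2\big)+\tfrac{\alpha^2}2\Big).\]
By the variational inequality for relative entropy,
\begin{equation}\label{E:lower}
\KL(b_\Lambda\|\mu_\Lambda)\ge n\alpha^2/2\ge|P_\Lambda|/C.
\end{equation}

\emph{Step 4: The contradiction.} Compare \eqref{E:upper} and \eqref{E:lower} on every component, and pass to densities by mass transport. The points of $P$ lying in no $P_\Lambda$ are within distance $\ell$ of $Q$, so they have density $o(q')$. By Lemma \ref{L:witness} and \eqref{E:q},
\[q\le C\tau^2q'+o(q')\le(C\tau^\beta+o(1))\,q.\]
The constant $C$ does not depend on $\tau$, and $q>0$. For small $\tau$ this is a contradiction.
\end{proof}

\section{Computations in some examples}\label{S:examples}

\begin{example}
Consider the Ising chain with neighbor correlation $\vartheta$. It is tail trivial when $(2r-1)\vartheta^2\le1$ \cite{BRZ}. So for $(2r-1)\vartheta^2<1$, Theorem \ref{T:main} gives
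\[\hR=(1-r)\log2+rH\big(\tfrac{1+\vartheta}2,\tfrac{1-\vartheta}2\big).\]
When $(2r-1)\vartheta^2>1$, the sofic entropy is $-\infty$ for typical sofic approximations \cite{ShriverTypical}. So the range in Corollary \ref{C:main}(i) is optimal, except possibly at the endpoint.
\end{example}

\begin{example}
Consider the uniform Markov chain on proper $q$-colorings, for which $\vartheta=-1/(q-1)$. By \cite{Sly}, it is tail trivial when
\[2r-1\le q(\log q+\log\log q+1-\log2-o(1)).\]
For large $q$ this range lies strictly below the Kesten--Stigum bound. Throughout it,
\[\hR=\log q+r\log(1-1/q).\]
By contrast, uniqueness of the Gibbs measure already fails when $q\le2r$.
\end{example}

\begin{example}
Tail triviality cannot be omitted. Let $r\ge3$, and let $\mathbb F_q$ be a field with $q\ge2r$. Let $\lambda$ be the law of the values of a uniformly random affine function $\mathbb F_q\to\mathbb F_q$ at $2r$ distinct points. These values are pairwise independent, so nonadjacent stars of $X_\lambda$ are independent. The stars thus form a Markov chain with square-summable correlations. However, $f(X_\lambda)=(2-r)\log q<0\le\hR(X_\lambda)$.
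\end{example}

\appendix
\section{Encodings and weak$^*$ limits}\label{A}

Part (ii) of Proposition \ref{P:class} is a relative version of a known consequence of the edge--vertex entropy inequality (compare \cite{CHV}).

\begin{proof}[Proof of Proposition \ref{P:class}]
(i): By the Markov property and exponential decay of $a_k$, every local mean zero function of $(X_{\lambda_*},U)$ has a square-summable matrix coefficient. So the Koopman representation on mean zero functions is weakly contained in the regular representation \cite[Theorem 1]{CHH}. The stated bound is then Haagerup's inequality \cite[Lemma 1.4]{Haagerup}. For local $\psi$ it passes to factors and weak$^*$ limits, and local functions are dense.

(ii): Let $y$ be the indicator of the edge set, and let $q_s$ be the probability that it contains $\{1,s\}$. First suppose that $y$ is a block factor of $(x,U)$, where $x=X_{\lambda_*}$. Apply (F3) to the generator $g\mapsto(x(g),U_g,y(g))$, whose $f$-invariant is $H(\lambda_*)-rH(\pi)+H(U_1)$. This gives
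\[\sum_{s\in S}H(y(1,s)\mid x(1,s))\le H(y(1))\le q\log(4^re/q).\]
Put $\pi_0=\min\pi$. The conditional probability that $y(1,s)=1$ given $x(1,s)$ is at most $q/\pi_0$. Hence
\[\log(\pi_0/q)\sum_{s\in S}q_s\le q\log(4^re/q).\]
This inequality passes to weak$^*$ limits, and the mean degree is $2\sum_sq_s/q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:order}]
In the definition of $\preceq_W$, it is enough to recover $X_1$ with arbitrarily small probability of error. Indeed, one can add to $E$ the process which is blank where the decoder is right and shows the correct symbol elsewhere.

(i): Closedness is immediate. Suppose that $X\preceq_WY\preceq_WZ$, and fix an encoding of $Y$ into $Z$. Its output law, the entropy of its side process $E$, and its probability of error depend continuously on the law of the input. So it can be applied to any sufficiently good approximation $Y'$ of $Y$.

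(ii), (iii): Use the same encoding and leave the extra coordinates unchanged. For the last assertion of (iii), absorb $V$ into $U$.

(iv): By (F1) and (F2),
\[f(W,X)+H(U_1)=f(W,Y',E,U)\le f(W,Y')+\eps+H(U_1).\]
Now use upper semicontinuity. The assertion about $\cC$ follows from its closure properties.

(v): We use random binning, in the manner of Slepian--Wolf coding \cite{CT}. First we construct the cells to be coded.

Fix $n$, and choose $R$ with $|B_R|>2n^2$. A \emph{candidate} is an $n$-element subset of $G$ of diameter at most $2R$. In successive rounds, each candidate tosses a fair coin. It becomes a \emph{cell} if it shows heads, meets no earlier cell, and meets no other candidate showing heads. In the limit the cells form a maximal disjoint family, so the uncovered set meets every ball of radius $R$ in fewer than $n$ points. We may therefore stop after finitely many rounds, leaving density less than $1/n$ uncovered. The group acts freely on the candidates with finitely many orbits, so the coins form an i.i.d.\ process with finite alphabet. The law of the cells is invariant under all automorphisms of the tree.

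Let $\psi$ be a local mean zero function of $(W,X)$. Let $\Delta$ be the cell containing $1$, or the empty set if there is none. By mass transport,
\[\E\Big(\frac1n\sum_{g\in\Delta}g\psi\Big)^2=\frac1n\sum_g\Pr(g\in\Delta)\langle g\psi,\psi\rangle.\]
The weights $\Pr(g\in\Delta)/n$ depend only on $|g|$, are at most $1/n$, and have sum at most $1$. The spherical averages of $\langle g\psi,\psi\rangle$ tend to zero by Proposition \ref{P:class}(i). So the displayed quantity tends to zero as $n\to\infty$. This is a weak law of large numbers on cells.

Fix $\eps>0$, and put $h=H(X_1\mid W)$. Let $q_g$ be the conditional law given $W$ of the label at $g$ of $Y^+=(Y,\B(\eps))$, so that $\E H(q_1)\ge h+\eps$. Choose $l$ so that $q_g$ depends only on $W|_{gB_l}$ and $H(X_1\mid W|_{B_l})<h+\eps/4$. Let $p_g$ be the conditional law of $X_g$ given $W|_{gB_l}$.

Include a random table in $U$ as follows. For each candidate $\Delta$, each value of $W|_{\Delta B_l}$, and each possible word $z=X|_\Delta$, it lists an independent sample from $\prod_{g\in\Delta}q_g$. On each cell, output the entry for the actual data. At an uncovered vertex $g$, output an independent sample from $q_g$. Jointly with $W$, the output has exactly the law of $Y^+$. We take its second coordinate as $E$.

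On a cell $\Delta$, the decoder looks for a word $z$ whose table entry matches the output and which satisfies
\[\prod_{g\in\Delta}p_g(z_g)\ge e^{-n(h+\eps/3)}.\]
There are at most $e^{n(h+\eps/3)}$ words satisfying this inequality. By the law of large numbers on cells, the true word is among them with probability tending to $1$. By the same law and conditional independence, with probability tending to $1$ the output has probability at most $e^{-n(h+2\eps/3)}$ under $\prod_{g\in\Delta}q_g$. For such an output, the chance that another word matches is at most $e^{-n\eps/3}$. So the probability of error tends to zero as $n\to\infty$. Since $\eps$ was arbitrary, $X\preceq_WY$.
\end{proof}

\end{document}
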